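# Permutations of gaps and renormalization of piecewise affine maps: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the theorem of Martens and Tresser that a piecewise affine interval map with non-zero slopes is not infinitely renormalizable. The proof does not use the absence of wandering intervals or an expansion lemma, and period doubling needs no separate treatment. Their forcing theorems are proved along the way.

## 1. Introduction

A quadratic polynomial can be renormalizable infinitely many times. Martens and Tresser [MT] showed that this never happens for a map made of finitely many non-constant affine pieces. We reprove their theorem from first principles. In section 2 a determinant provides a permutation of the gaps between periodic intervals. In section 3 we use this permutation to study the product of the slopes over the gaps.

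Let $f:[0,1]\to[0,1]$ be continuous. A *cycle* of period $q$ is a family $\mathcal I=\{I_j: j\in\mathbb Z/q\mathbb Z\}$ of disjoint closed intervals, possibly points, with $f(I_j)\subset I_{j+1}$. The period of any periodic point in $\cup\mathcal I$ is a multiple of $q$.

A cycle $\mathcal J$ *refines* $\mathcal I$, written $\mathcal I\supset\mathcal J$, if it has larger period and $\cup\mathcal J\subset\cup\mathcal I$. The shift $J_k\mapsto J_{k+1}$ then sends the intervals of $\mathcal J$ in $I_j$ bijectively to those in $I_{j+1}$, so each $I_j$ contains the same number $a\ge2$ of them. A *gap* of the pair is an open interval between two consecutive intervals of $\mathcal J$ lying in the same $I_j$.

The following three theorems are those of [MT], with the same lettering.

**Theorem A.** *For any cycles $\mathcal I\supset\mathcal J$ of a continuous interval map, there is a union of periodic orbits consisting of exactly one point from each gap.*

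**Theorem B.** *If $p_1<\dots<p_n$ is a periodic orbit of a continuous interval map, then the map permutes some points $y_1,\dots,y_{n-1}$ with $p_i<y_i<p_{i+1}$.*

Call $f$ *infinitely renormalizable* if it has cycles $\mathcal I^1\supset\mathcal I^2\supset\cdots$. Call it *piecewise affine* if finitely many points, the *corners*, divide $[0,1]$ into pieces on which $f$ is affine with non-zero slope. The main result is

**Theorem C.** *A piecewise affine map is not infinitely renormalizable.*

As noted in [MT], one can allow neither infinitely many pieces [T] nor a zero slope [BMT].

**Earlier work.** The proof in [MT] starts from a counterexample with the fewest corners and invokes the non-existence of wandering intervals [MMS]. It then uses an Expansion-Lemma, proved by bounding intersection multiplicity and distortion, to reduce to period doubling ($a=2$ at all deep levels). A final argument excludes that case. Jiménez López and Snoha [JS] excluded period doubling independently. Alsedà, Jiménez López and Snoha [AJS] obtained the reduction to period doubling for piecewise smooth maps, also by way of Theorem B. Our detailed comparison is with [MT]; for [JS] and [AJS] we rely on their authors' summaries.

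Three ideas below come from [MT]: permuting the gaps, forming a bounded monotone sequence from the slopes on the gaps, and comparing that sequence with multipliers up to a finite set of errors. The matrix in Lemma 2.1 is the oriented Markov matrix, whose invertibility is well known (see [B], [D]), and we claim no novelty for section 2.

The simplification is in section 3. Once the product of the slopes converges, the image of each deep gap is almost filled by a single gap. Periodic orbits of bounded multiplier must then follow the permutation of the gaps, so their multipliers tend to $1$. This gives a contradiction at once, whatever the combinatorics, and none of the steps of [MT] listed in the first paragraph on earlier work is needed.

## 2. Forcing

We begin with the combinatorial statement that appears as Theorem 2.1 in [MT].

**Lemma 2.1.** *For every permutation $\pi$ of $\{1,\dots,a\}$, $a\ge 2$, there is a permutation $\psi$ of $\{1,\dots,a-1\}$ such that, for each $i$, the interval $(\psi(i),\psi(i)+1)$ lies between $\pi(i)$ and $\pi(i+1)$.*

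*Proof.* Let $e_1,\dots,e_a$ be the standard basis of $\mathbb R^a$. The vectors $v_i=e_{i+1}-e_i$ form a basis of the hyperplane $\sum x_k=0$, and so do the vectors $w_i=e_{\pi(i+1)}-e_{\pi(i)}$. We have $w_i=\pm\sum v_k$, summed over those $k$ for which $(k,k+1)$ lies between $\pi(i)$ and $\pi(i+1)$. This change of basis has non-zero determinant, and any non-zero term in the expansion of the determinant gives $\psi$. ∎

**Proposition 2.2.** *For any cycles $\mathcal I\supset\mathcal J$ there is a permutation $\phi$ of the gaps such that $f(\overline G)\supset\overline{\phi(G)}$ for every gap $G$.*

*Proof.* Fix $j$. In each of $I_j$ and $I_{j+1}$, number the intervals of $\mathcal J$ from left to right, and likewise the gaps. The shift of $\mathcal J$ becomes a permutation $\pi$ of $\{1,\dots,a\}$. Take $\psi$ from Lemma 2.1.

The endpoints of the $i$-th gap $G$ of $I_j$ are mapped into the intervals numbered $\pi(i)$ and $\pi(i+1)$ in $I_{j+1}$. By the intermediate value theorem, $f(\overline G)$ contains the closure of the $\psi(i)$-th gap of $I_{j+1}$. Let $\phi(G)$ be that gap. ∎

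This is all that section 3 requires. It also gives the two forcing theorems.

*Proof of Theorem A.* Let $G,\phi(G),\dots,\phi^p(G)=G$ be an orbit of $\phi$ of length $p$. Pulling $\overline G$ back along it gives a closed interval $T\subset\overline G$ with $f^i(T)\subset\overline{\phi^i(G)}$ for $0\le i<p$ and $f^p(T)=\overline G$. So $f^p$ fixes some $x\in T$.

There are fewer gaps than intervals of $\mathcal J$, so $p$ is less than the period of $\mathcal J$. The orbit of $x$ therefore avoids $\cup\mathcal J$, and $f^i(x)\in\phi^i(G)$. Take one such periodic orbit for each orbit of $\phi$. ∎

*Proof of Theorem B.* For $n=1$ there is nothing to prove. For $n\ge2$, apply Theorem A with $\mathcal I=\{[0,1]\}$ and with the given orbit as $\mathcal J$. ∎

## 3. Renormalization

Throughout this section we suppose, for a contradiction, that $f$ is piecewise affine and has cycles $\mathcal I^1\supset\mathcal I^2\supset\cdots$. Write $\mathcal I^n=\{I^n_j\}$, let $q_n$ be its period, and put
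$$K=\bigcap_n\,\cup\mathcal I^n .$$
The compact set $K$ meets every $I^n_j$ and satisfies $f(K)\subset K$. It contains no periodic point, since $q_n\to\infty$.

We make two normalizations, neither of which changes $K$.

- *Every corner in $\cup\mathcal I^1$ lies in $K$.* There are finitely many corners, so it suffices to discard finitely many cycles and renumber.
- *The endpoints of every $I^n_j$ lie in $K$.* Replace $I^n_j$ by the convex hull of $I^n_j\cap K$. On this hull $f$ takes its extreme values at endpoints or corners, hence at points of $K$. These values lie in $I^n_{j+1}\cap K$, so the hulls again form refining cycles.

Let $\Gamma_n$ be the set of gaps of $\mathcal I^n\supset\mathcal I^{n+1}$. From now on a *gap* is a member of some $\Gamma_n$. By the second normalization, the gaps in $\Gamma_n\cup\Gamma_{n+1}\cup\cdots$ are exactly the components of $(\cup\mathcal I^n)\setminus K$, and their endpoints lie in $K$. By the first, $f$ is affine on each gap $G$. Thus $f(G)$ is an open interval with endpoints in $K$, and so
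$$f(G)\text{ contains every gap that it meets.}\tag{1}$$

Proposition 2.2 gives a permutation $\phi$ of the gaps which preserves each $\Gamma_n$ and satisfies $\phi(G)\subset f(G)$. Define
$$r(G)=\frac{|f(G)|}{|\phi(G)|}\ge1,\qquad P_n=\prod_{G\in\Gamma_1\cup\dots\cup\Gamma_{n-1}}r(G).$$
Then $1=P_1\le P_2\le\cdots$. Since $\phi$ permutes each $\Gamma_m$, the denominators $|\phi(G)|$ in this product may be replaced by $|G|$. Hence *$P_n$ is the product of the absolute slopes of $f$ on the gaps of $\Gamma_1\cup\dots\cup\Gamma_{n-1}$.*

A *slope product of level $n$* is a number $\prod_{j=0}^{q_n-1}|Df(x_j)|$, where each $x_j$ is an interior point of $I^n_j$ and not a corner.

**Lemma 3.1.** *There is a finite set $E\subset(0,\infty)$ such that $P_n/\sigma\in E$ for every $n$ and every slope product $\sigma$ of level $n$.*

*Proof.* Mark one point in each gap of $\Gamma_1\cup\dots\cup\Gamma_{n-1}$. Inside each of the $q_1$ intervals of $\mathcal I^1$, these gaps alternate with the intervals of $\mathcal I^n$, so the marked points alternate with the points $x_j$ defining $\sigma$. In any affine piece of $f$, the numbers of points of the two kinds therefore differ by at most $q_1$. If $s_1,\dots,s_\ell$ are the absolute slopes of the pieces, it follows that
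$$P_n/\sigma=s_1^{k_1}\cdots s_\ell^{k_\ell}$$
with integers $|k_i|\le q_1$. ∎

**Lemma 3.2.** *The sequence $P_n$ has a finite limit $P$, and the slope products of all levels have a common upper bound $\Lambda$.*

*Proof.* Let $d$ be the number of corners. Fix $n$ and let $d_j$ be the number of corners in $I^n_j$. This interval contains a gap, so it has positive length. The map $f$ is affine on a subinterval of it of length at least $|I^n_j|/(d_j+1)\ge 2^{-d_j}|I^n_j|$. The image of that subinterval lies in $I^n_{j+1}$, so the absolute slope there is at most
$$2^{d_j}\,\frac{|I^n_{j+1}|}{|I^n_j|}.$$
Multiplying over $j$, we find a slope product of level $n$ that is at most $2^d$. Lemma 3.1 gives $P_n\le2^d\max E$, so the monotone sequence $P_n$ converges. By Lemma 3.1 again, every slope product is at most $\Lambda=P/\min E$. ∎

*Proof of Theorem C.* The product of the factors $r(G)\ge 1$ over all gaps contained in $\cup\mathcal I^n$ equals $P/P_n$, which tends to $1$. Consider any $n$ so large that
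$$\frac{P_n}{P}+\frac1\Lambda>1,\tag{2}$$
and write $q=q_n$.

Since $f^q$ maps $I^n_0$ into itself, it has a fixed point $x$ there. The orbit of $x$ avoids $K$, so $f^j(x)$ lies in a gap $G_j\subset I^n_j$. The gaps $G_0,\dots,G_{q-1}$ are distinct, $G_q=G_0$, and $f(G_j)\supset G_{j+1}$ by (1). The multiplier
$$\lambda_n=|Df^q(x)|=\prod_{j=0}^{q-1}\frac{|f(G_j)|}{|G_j|}=\prod_{j=0}^{q-1}\frac{|f(G_j)|}{|G_{j+1}|}\tag{3}$$
is a slope product of level $n$, and each factor of the last product is at least $1$.

**Claim 1.** $\lambda_n>1$.

Otherwise $f(G_j)=G_{j+1}$ for all $j$, and $f^q$ maps $G_0$ affinely onto itself. The endpoints of $G_0$ are then periodic, which is impossible because they lie in $K$.

**Claim 2.** $\lambda_n\le P/P_n$.

Both $G_{j+1}$ and $\phi(G_j)$ are gaps contained in $f(G_j)$. By (3), the first occupies a fraction at least $1/\lambda_n\ge1/\Lambda$ of its length. The second occupies the fraction $1/r(G_j)\ge P_n/P$. By (2) the two gaps overlap, so they are equal. Now (3) reads
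$$\lambda_n=\prod_{j=0}^{q-1} r(G_j),$$
and this is at most $P/P_n$ because the $G_j$ are distinct gaps contained in $\cup\mathcal I^n$.

By the two claims, for all large $n$,
$$\frac{P_n^2}{P}\le\frac{P_n}{\lambda_n}<P .$$
So the numbers $P_n/\lambda_n$ converge to $P$ without ever being equal to $P$. But by Lemma 3.1 they all belong to the finite set $E$. This contradiction proves Theorem C. ∎

## References

[AJS] Ll. Alsedà, V. Jiménez López, Ľ. Snoha, *All solenoids of piecewise smooth maps are period doubling*, Fund. Math. **157** (1998) 121–138.

[B] C. Bernhardt, *Sharkovsky's Theorem and one-dimensional combinatorial dynamics*, arXiv:1201.3583.

[BMT] K. M. Brucks, M. Misiurewicz, C. Tresser, *Monotonicity properties of the family of trapezoidal maps*, Commun. Math. Phys. **137** (1991) 1–12.

[D] B.-S. Du, *On the class of similar square $\{-1,0,1\}$-matrices arising from vertex maps on trees*, arXiv:1503.04568.

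[JS] V. Jiménez López, Ľ. Snoha, *There are no piecewise linear maps of type $2^\infty$*, Trans. Amer. Math. Soc. **349** (1997) 1377–1387.

[MMS] M. Martens, W. de Melo, S. van Strien, *Julia–Fatou–Sullivan theory for real one-dimensional dynamics*, Acta Math. **168** (1992) 273–318.

[MT] M. Martens, C. Tresser, *Forcing of periodic orbits for interval maps and renormalization of piecewise affine maps*, Stony Brook IMS preprint 1994/17, arXiv:math/9410223.

[T] C. Tresser, *Fine structure of universal Cantor sets*, in Instabilities and Nonequilibrium Structures III (E. Tirapegui, W. Zeller, eds.), Dordrecht (1991).
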